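\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\av}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}

\begin{document}

\title{Smallest Eigenvalue of Correlated Wishart Matrices by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wirtz and Guhr expressed the distribution of the smallest eigenvalue of a correlated Wishart matrix by a determinant in the complex case and by a Pfaffian in the real case of odd rectangularity. We give a short elementary proof which treats both cases at once, for arbitrary empirical eigenvalues. We add the columns of the random matrix one at a time. Integration by parts shows that averaging over a column shifts a single index in the determinant or Pfaffian. Anticommuting variables, group integrals and Jack polynomials are not needed. The universality on the microscopic scale follows, together with a rate of convergence.
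\end{abstract}

\maketitle

Correlations estimated from time series of finite length are noisy, and the Wishart model is the standard description of this noise~\cite{Muirhead}. For $p$ series observed at $n\geq p$ times, the data are modeled by a $p\times n$ matrix $W$ with real ($\beta=1$) or complex ($\beta=2$) entries and density
\begin{align}
P_\beta(W|C)\propto\exp\left(-\frac{\beta}{2}\tr WW^\dagger C^{-1}\right) ,
\end{align}
where $C$ is positive definite. A change of basis does not affect the spectrum of $WW^\dagger$. We may thus replace $C$ by the diagonal matrix $\Lambda$ of its eigenvalues $\Lambda_1,\dots,\Lambda_p$, called the empirical ones. They need not be distinct.

Whenever $WW^\dagger$ is inverted, as in discriminant analysis, signal detection or portfolio selection, its smallest eigenvalue controls the amplification of errors. Let $E_p^{(\beta)}(t)$, $t\geq0$, be the gap probability, \textit{i.e.}, the probability that no eigenvalue is smaller than $t$. The smallest eigenvalue has the density $\mathcal P^{(\beta)}_{\min}=-\dd E_p^{(\beta)}/\dd t$. Wirtz and Guhr~\cite{WG1,WG2} used supersymmetry to find closed formulas for both functions when
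\begin{align}
\gamma=\frac{\beta}{2}(n-p+1)-1
\end{align}
is an integer. This is no restriction for $\beta=2$, and it means that $n-p$ is odd for $\beta=1$. We make the same assumption and write $\theta=2/\beta$. Empty sums are zero, while empty products, determinants and Pfaffians are one.

We proceed in three steps. First, we prove a recursion for the average over one column, Eq.~\eqref{recursion}. This is the new ingredient. Second, we iterate it to obtain the formulas of Wirtz and Guhr, Eqs.~\eqref{gap} and~\eqref{density}, including their normalization. Third, we deduce the universal limits~\eqref{gaplimit} and~\eqref{densitylimit}. We rely on two classical facts, the Wishart density and the integration formula~\eqref{debruijn}.

We start with the customary shift, which also opens the calculation in Ref.~\cite{WG1}. Let $w$ be a real or complex $p$ component vector with density proportional to $\exp(-\beta w^\dagger w/2)$, and let $S_m$ be a sum of $m$ independent copies of $ww^\dagger$. Angular brackets denote averages over these vectors. For $m\geq p$, the matrix $S_m$ has the Wishart density~\cite{Muirhead,Goodman}, proportional to
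\begin{align}
\Det^{\beta(m-p+1)/2-1}S\;e^{-\beta\,\tr S/2}
\end{align}
with respect to the flat measure on positive definite matrices $S$. The power of the determinant is $\gamma$ for $m=n$ and zero for $m=\bar n=p+\theta-1$. Put $T=t\Lambda^{-1}$. As $WW^\dagger$ is distributed like $\Lambda^{1/2}S_n\Lambda^{1/2}$, the gap probability is the probability that $S_n-T$ is positive definite. Substituting $S\to S+T$ gives
\begin{align}
E_p^{(\beta)}(t)=K e^{-\beta\,\tr T/2}\left\langle\Det^\gamma(T+S_{\bar n})\right\rangle ,
\label{shift}
\end{align}
with $K>0$ independent of $T$.

To do this average column by column, we embed $\Det^\gamma$ in a family of functions which reproduces itself. For a real symmetric or Hermitian $p\times p$ matrix $A$ and $m=0,1,\dots$, we set $N=m+1+\theta(\gamma-1)$ and define
\begin{align}
\begin{split}
J_m(A)&=\oint\dd[z]\,\rho(z)\ ,\qquad
\dd[z]=\frac{1}{\gamma!}\prod_{a=1}^\gamma\frac{\dd z_a}{2\pi\imath}\ ,\\
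\rho(z)&=\prod_{a\neq b}(z_a-z_b)^\theta\prod_{a=1}^\gamma\frac{e^{z_a}\det(z_a+A)}{z_a^N}\ .
\end{split}
\label{Jdef}
\end{align}
All $z_a$ run counterclockwise over one circle centered at the origin. Its radius is arbitrary, since the only poles are at $z_a=0$.

These integrals are determinants or Pfaffians. For any function $\phi$ continuous on the circle, the formulas of Andr\'eief and de Bruijn~\cite{Andreief,deBruijn} state that
\begin{align}
\begin{split}
&\oint\dd[z]\prod_{a\neq b}(z_a-z_b)^\theta\prod_{a=1}^\gamma\phi(z_a)\\
&\qquad=\Det^{\beta/2}\left[q_{ij}\oint\frac{\dd z}{2\pi\imath}\,z^{i+j-1-\theta}\phi(z)\right] .
\end{split}
\label{debruijn}
\end{align}
Here and below the matrix indices are $i,j=1,\dots,\theta\gamma$. We put $q_{ij}=(-1)^{i+1}$ for $\beta=2$ and $q_{ij}=j-i$ for $\beta=1$, and $\Det^{1/2}$ denotes the Pfaffian. To verify Eq.~\eqref{debruijn}, write the product over $a\neq b$ as $\det[(-z_a)^{i-1}]\det[z_a^{j-1}]$ for $\beta=2$, and as the confluent Vandermonde determinant with the column pairs $z_a^{i-1}$, $(i-1)z_a^{i-2}$ for $\beta=1$. Then expand and integrate term by term. In our case we obtain
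\begin{align}
J_m(A)=\Det^{\beta/2}\left[q_{ij}\,\mu_{m+\theta\gamma+1-i-j}(A)\right] ,
\label{Jdet}
\end{align}
where $\mu_r(A)$ is the coefficient of $z^r$ in $e^z\det(z+A)$. With $e_k(A)$ the $k$th elementary symmetric polynomial in the eigenvalues of $A$, it reads
\begin{align}
\mu_r(A)=\sum_{k=0}^{\min(p,r)}\frac{e_{p-k}(A)}{(r-k)!}\ .
\label{mu}
\end{align}
In particular, $\mu_0=\det A$ and $\mu_r=0$ for $r<0$. For $m=0$, the matrix in Eq.~\eqref{Jdet} therefore vanishes below the antidiagonal. Only the antidiagonal contributes, and
\begin{align}
J_0(A)=\Det^\gamma A\times
\begin{cases}(2\gamma-1)!!\ ,&\beta=1\ ,\\ 1\ ,&\beta=2\ .\end{cases}
\label{start}
\end{align}

Our key observation is that adding a column raises $m$ by one,
\begin{align}
\begin{split}
\left\langle J_m(A+ww^\dagger)\right\rangle&=c_m\,J_{m+1}(A)\ ,\\
c_m&=\prod_{j=1}^{\gamma}\bigl(m+1+\theta(j-1)\bigr)\ .
\end{split}
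\label{recursion}
\end{align}
For the proof we may take $A=\mathrm{diag}(A_1,\dots,A_p)$, because the distribution of $w$ is rotation invariant. We choose the radius of the circle larger than all $|A_k|$. Since $ww^\dagger$ has rank one, $\det(z+A+ww^\dagger)=g(z)\det(z+A)$ with
\begin{align}
g(z)=1+\sum_{k=1}^p\frac{y_k}{z+A_k}\ ,\qquad y_k=|w_k|^2\ .
\end{align}
The $y_k$ are independent, and their moments $\langle y_k^s\rangle$ are $(2s-1)!!$ for $\beta=1$ and $s!$ for $\beta=2$. In both cases $\langle y_k^{s+1}\rangle=(1+\theta s)\langle y_k^s\rangle$. Hence every polynomial $F$ in $y_1,\dots,y_p$ obeys the Gaussian rule of integration by parts
\begin{align}
\left\langle F+\theta y_k\frac{\partial F}{\partial y_k}\right\rangle=\langle y_kF\rangle\ .
\label{gauss}
\end{align}

We abbreviate $\av{F}=\oint\dd[z]\,\rho(z)\langle F\rangle$. The left--hand side of Eq.~\eqref{recursion} is $\av{g(z_1)\cdots g(z_\gamma)}$, whereas $J_{m+1}(A)=\av{1/(z_1\cdots z_\gamma)}$. We trade the factors $g(z_j)$ for $1/z_j$ one after the other, as in Aomoto's proof of the Selberg integral~\cite{Aomoto}. Fix $j$ and let
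\begin{align}
F=\prod_{a<j}g(z_a)\prod_{a>j}\frac{1}{z_a}\ ,
\end{align}
which does not depend on $z_j$. The integral of $\partial(\rho F)/\partial z_j$ over the closed contour is zero, that is,
\begin{align}
\av{F+\sum_{k}\frac{F}{z_j+A_k}-\frac{NF}{z_j}+\theta\sum_{a\neq j}\frac{2F}{z_j-z_a}}=0\ .
\label{parts}
\end{align}
The denominators $z_j-z_a$ cancel against factors of $\rho$, so every term is regular on the contour. For $a\neq j$ we write $F=f(z_a)F_a$, where $f(z)=g(z)$ if $a<j$ and $f(z)=1/z$ if $a>j$. Since $\rho F_a$ is symmetric in $z_a$ and $z_j$, exchanging these two variables shows that
\begin{align}
\av{\frac{2F}{z_j-z_a}}=\av{F_a\,\frac{f(z_a)-f(z_j)}{z_j-z_a}}\ .
\end{align}
For $a>j$ the quotient on the right is $1/(z_az_j)$. Each of these $\gamma-j$ terms thus equals $\av{F/z_j}$. For $a<j$ the quotient is
\begin{align}
\sum_k\frac{y_k}{(z_j+A_k)(z_a+A_k)}=\sum_k\frac{y_k}{z_j+A_k}\frac{\partial g(z_a)}{\partial y_k}\ ,
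\end{align}
and $\sum_{a<j}F_a\,\partial g(z_a)/\partial y_k=\partial F/\partial y_k$ by the product rule. Equation~\eqref{parts} becomes
\begin{align}
\begin{split}
&\av{F+\sum_k\frac{F+\theta y_k\,\partial F/\partial y_k}{z_j+A_k}}\\
&\qquad\qquad=\bigl(N-\theta(\gamma-j)\bigr)\av{F/z_j}\ .
\end{split}
\end{align}
By Eq.~\eqref{gauss} we may replace the numerators by $y_kF$, which yields
\begin{align}
\av{F\,g(z_j)}=\bigl(m+1+\theta(j-1)\bigr)\av{F/z_j}\ .
\label{trade}
\end{align}
Applying this for $j=\gamma,\gamma-1,\dots,1$ proves Eq.~\eqref{recursion}.

We now average over the $\bar n$ independent columns in turn and find $\langle J_0(T+S_{\bar n})\rangle=c_0\cdots c_{\bar n-1}J_{\bar n}(T)$. Together with Eqs.~\eqref{shift}, \eqref{start} and $E_p^{(\beta)}(0)=1$, this gives
\begin{align}
E_p^{(\beta)}(t)=e^{-\beta\,\tr T/2}\,\frac{J_{\bar n}(T)}{J_{\bar n}(0)}\ .
\label{ratio}
\end{align}
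The denominator is one. Indeed, for $A=0$ the determinant in Eq.~\eqref{Jdef} cancels $p$ powers of $z_a$, so that $J_{\bar n}(0)$ equals $J_{\theta-1}$ taken at $p=0$. Equations~\eqref{start} and~\eqref{recursion} hold for $p=0$ as well, with $g=1$ in the proof. They give $J_0=1$ for $\beta=2$ and $J_1=(2\gamma-1)!!/c_0=1$ for $\beta=1$.

Inserting $e_{p-k}(T)=t^{p-k}e_k(\Lambda)/\det\Lambda$ into Eqs.~\eqref{Jdet} and~\eqref{mu}, we arrive at the formula of Wirtz and Guhr,
\begin{align}
E_p^{(\beta)}(t)&=\frac{e^{-\beta t\,\tr\Lambda^{-1}/2}}{\Det^\gamma\Lambda}\,\Det^{\beta/2}\left[Q_{ij}(t)\right] ,
\label{gap}\\
Q_{ij}(t)&=q_{ij}\sum_{k=0}^{\min(p,\alpha_{ij})}\frac{e_k(\Lambda)\,t^{p-k}}{(\alpha_{ij}-k)!}\ ,
\end{align}
where $\alpha_{ij}=p+\kappa-i-j$ and $\kappa=2(\gamma+1)/\beta$. It holds for all positive $\Lambda_k$, all $t\geq0$ and all integers $\gamma\geq0$. The gap probability is positive by Eq.~\eqref{shift}, so the Pfaffian is the positive square root of the determinant. The additional sign $(-1)^{i+j}$ in the real kernel of Ref.~\cite{WG1} does not change this determinant. Differentiating $\det Q$ row by row, we also obtain
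\begin{align}
\begin{split}
\mathcal P^{(\beta)}_{\min}(t)&=\frac{\beta}{2}\,\tr\Lambda^{-1}\,E_p^{(\beta)}(t)\\
&\quad-\frac{\beta}{2}\,\frac{e^{-\beta t\,\tr\Lambda^{-1}/2}}{\Det^\gamma\Lambda}
\sum_{l=1}^{\theta\gamma}\frac{\det G^{(l)}(t)}{\Det^{1-\beta/2}Q(t)}\ ,
\end{split}
\label{density}
\end{align}
where $G^{(l)}$ is $Q$ with its $l$th row replaced by the derivative of that row.

As an illustration, take $\beta=1$, $p=1$, $n=6$ and $\Lambda=1$. Then $\gamma=2$, $\mu_r=(t+r)/r!$, and the Pfaffian is $\mu_4\mu_0-4\mu_3\mu_1+3\mu_2^2=1+t/2+t^2/8$. Multiplied by $e^{-t/2}$, this is the tail of the $\chi^2$ distribution with six degrees of freedom, as it must be.

Earlier derivations need considerably more machinery. In Refs.~\cite{WG1,WG2}, the determinant in Eq.~\eqref{shift} is written as a Grassmann integral. A generalized Hubbard--Stratonovich transformation with an Ingham--Siegel integral, or superbosonization, then leads to a complex or quaternion matrix model, which is diagonalized. Equation~\eqref{trade} replaces all of these steps. The gap probability is also known as a finite series of zonal or Jack polynomials~\cite{Khatri,EdelmanKoev} and, for $\beta=2$, as a determinant whose size grows with $p$~\cite{Forrester07}. Integrals of the type~\eqref{Jdef} are not new. They are the eigenvalue form of the matrix model just mentioned, they represent rectangular Jack polynomials~\cite{AKvM,Matsumoto}, and they occur in the dualities between $\beta$ and $4/\beta$ derived from Jack polynomial theory~\cite{Desrosiers,Forrester25}. Our argument uses none of that theory. Apart from Aomoto's device, it borrows the familiar construction of Wishart matrices by rank one additions, see \textit{e.g.} Ref.~\cite{ForresterRains}. For $\gamma=1$, Eq.~\eqref{recursion} reduces to the known fact that such an addition acts on the average of $\det(z+A)$ as $1+\partial/\partial z$~\cite{BSS}.

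We turn to the microscopic limit, in which $p\to\infty$ at fixed $\gamma$. Following Ref.~\cite{WG1}, we set $t=u/(4p\eta)$ with $\eta=p^{-1}\tr\Lambda^{-1}$. The eigenvalues of $T$ are then $u\omega_k/4$, where the weights $\omega_k=\Lambda_k^{-1}/\tr\Lambda^{-1}$ add up to one. We let $\Lambda$ depend on $p$ in any way such that
\begin{align}
\varepsilon=\sum_{k=1}^p\omega_k^2=\frac{\tr\Lambda^{-2}}{(\tr\Lambda^{-1})^2}\longrightarrow0\ .
\label{condition}
\end{align}
We have $\varepsilon\leq\max_k\Lambda_k^{-1}/(p\eta)$. Hence $\varepsilon=O(1/p)$ if $\eta$ and the $\Lambda_k$ stay away from zero, however large some of the $\Lambda_k$ become. The condition covers the setting of Ref.~\cite{WG1} even without a lower bound on the $\Lambda_k$. There, a few empirical eigenvalues grow with $p$, the others are the initial terms of a fixed sequence, and $\eta$ has a finite positive limit. The existence of this limit forces $\Lambda_k^{-1}=o(k)$ along the sequence, and thus $\max_k\Lambda_k^{-1}=o(p)$.

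The number $k!\,e_k(\omega)$ is the probability that $k$ indices, drawn independently with the weights $\omega$, are all different. Any two of them coincide with probability $\varepsilon$. Therefore
\begin{align}
0\leq1-k!\,e_k(\omega)\leq\binom{k}{2}\varepsilon
\label{birthday}
\end{align}
for all $k\geq0$, where $e_k=0$ for $k>p$. For any integer $r$, we compare Eq.~\eqref{mu} with the series of the modified Bessel function $\mathrm I_r$,
\begin{align}
\begin{split}
\mu_{p+r}(T)&=\sum_k\frac{e_k(\omega)\,(u/4)^k}{(k+r)!}\ ,\\
B_r(u)&=\sum_k\frac{(u/4)^k}{k!\,(k+r)!}=\left(\frac u4\right)^{-r/2}\mathrm I_r(\sqrt u)\ ,
\end{split}
\end{align}
both sums running over $k\geq\max(0,-r)$. For all complex $u$, Eq.~\eqref{birthday} implies
\begin{align}
\left|\mu_{p+r}(T)-B_r(u)\right|\leq\frac{\varepsilon}{32}\,|u|^2e^{|u|/4}\ .
\end{align}
By Eq.~\eqref{Jdet}, $J_{\bar n}(T)$ is a polynomial in the finitely many quantities $\mu_{p+\kappa-i-j}(T)$, with coefficients independent of $p$. Equation~\eqref{ratio} hence gives $E_p^{(\beta)}(u/(4p\eta))=\mathcal E^{(\beta)}(u)+O(\varepsilon)$, where
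\begin{align}
\mathcal E^{(\beta)}(u)&=e^{-\beta u/8}\,\Det^{\beta/2}\left[q_{ij}L^{(0)}_{ij}(u)\right] ,
\label{gaplimit}\\
L^{(l)}_{ij}(u)&=\left(\frac u4\right)^{(i+j-\kappa)/2}\mathrm I_{\kappa+\delta_{il}-i-j}(\sqrt u)\ .
\end{align}
Both functions are entire in $u$, and the estimate is uniform on bounded subsets of the complex plane. By Cauchy's formula it carries over to the derivatives. Moreover, $\mathcal E^{(\beta)}$ has no zero on $[0,\infty)$. It is non--negative and non--increasing there, so a zero would make it vanish on a half line and hence everywhere, whereas $\mathcal E^{(\beta)}(0)=1$. Using $B_r'=B_{r+1}/4$, we conclude that the rescaled density $\mathcal P^{(\beta)}_{\min}(u/(4p\eta))/(4p\eta)$ converges, again with an error $O(\varepsilon)$ on bounded sets, to
\begin{align}
\begin{split}
\wp^{(\beta)}_{\min}(u)&=\frac{\beta}{8}\,\mathcal E^{(\beta)}(u)\\
&\quad-\frac{\beta e^{-\beta u/8}}{4\sqrt u}\sum_{l=1}^{\theta\gamma}
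\frac{\det\bigl[q_{ij}L^{(l)}_{ij}(u)\bigr]}{\Det^{1-\beta/2}\bigl[q_{ij}L^{(0)}_{ij}(u)\bigr]}\ .
\end{split}
\label{densitylimit}
\end{align}
The arXiv text of Ref.~\cite{WG1} has $8\sqrt u$ in place of $4\sqrt u$. That is a misprint, as the case $\beta=2$, $\gamma=1$ with $\mathcal E^{(2)}(u)=e^{-u/4}\mathrm I_0(\sqrt u)$ shows.

The limits do not contain $\Lambda$, and therefore agree with those of the uncorrelated model~\cite{ForresterHughes,DamgaardNishigaki}. This is the asserted universality. In general, condition~\eqref{condition} cannot be dropped and the order of the error cannot be improved. For $\gamma=1$ and $u>0$, all terms of $B_r-\mu_{p+r}$ are non--negative, and the one with $k=2$ is a positive multiple of $\varepsilon u^2$. The same ratio $\varepsilon$ appears in a recent study of the extreme lower tail for real square matrices~\cite{Haggblom}.

In summary, the exact distribution of the smallest eigenvalue follows from the single recursion~\eqref{recursion}, which also fixes the normalization. Its proof matches an integration by parts in a contour variable with one in the Gaussian variables. The exponent $\theta$ in Eq.~\eqref{Jdef} has to equal the coefficient $\theta$ in Eq.~\eqref{gauss}, which explains why complex data lead to a determinant and real data to a Pfaffian. Like the formulas of Ref.~\cite{WG1}, the argument requires an integer $\gamma$, here because $\gamma$ is the number of contour variables.

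\begin{thebibliography}{99}

\bibitem{Muirhead} R. J. Muirhead, \textit{Aspects of Multivariate Statistical Theory} (Wiley, New York, 1982). The real Wishart density is Theorem 3.2.1.

\bibitem{WG1} T. Wirtz and T. Guhr, Phys. Rev. Lett. \textbf{111}, 094101 (2013), arXiv:1306.4790.

\bibitem{WG2} T. Wirtz and T. Guhr, J. Phys. A \textbf{47}, 075004 (2014), arXiv:1310.2467.

\bibitem{Goodman} N. R. Goodman, Ann. Math. Statist. \textbf{34}, 152 (1963).

\bibitem{Andreief} C. Andr\'eief, M\'em. Soc. Sci. Phys. Nat. Bordeaux (3) \textbf{2}, 1 (1886).

\bibitem{deBruijn} N. G. de Bruijn, J. Indian Math. Soc. \textbf{19}, 133 (1955).

\bibitem{Aomoto} K. Aomoto, SIAM J. Math. Anal. \textbf{18}, 545 (1987).

\bibitem{Khatri} C. G. Khatri, J. Multivariate Anal. \textbf{2}, 201 (1972).

\bibitem{EdelmanKoev} A. Edelman and P. Koev, Random Matrices Theory Appl. \textbf{3}, 1450009 (2014).

\bibitem{Forrester07} P. J. Forrester, J. Phys. A \textbf{40}, 11093 (2007).

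\bibitem{AKvM} M. Adler, V. B. Kuznetsov, and P. van Moerbeke, \textit{Rational solutions to the Pfaff lattice and Jack polynomials}, arXiv:nlin/0202037.

\bibitem{Matsumoto} S. Matsumoto, J. Algebra \textbf{320}, 612 (2008), arXiv:math/0603033.

\bibitem{Desrosiers} P. Desrosiers, Nucl. Phys. B \textbf{817}, 224 (2009), arXiv:0801.3438.

\bibitem{Forrester25} P. J. Forrester, \textit{Dualities in random matrix theory}, arXiv:2501.07144.

\bibitem{ForresterRains} P. J. Forrester and E. M. Rains, Probab. Theory Relat. Fields \textbf{131}, 1 (2005).

\bibitem{BSS} J. Batson, D. A. Spielman, and N. Srivastava, SIAM J. Comput. \textbf{41}, 1704 (2012).

\bibitem{ForresterHughes} P. J. Forrester and T. D. Hughes, J. Math. Phys. \textbf{35}, 6736 (1994).

\bibitem{DamgaardNishigaki} P. H. Damgaard and S. M. Nishigaki, Phys. Rev. D \textbf{63}, 045012 (2001).

\bibitem{Haggblom} C. E. H\"aggblom, \textit{Ultra-hard-edge universality under deterministic preconditioning}, arXiv:2610.31143.

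\end{thebibliography}

\end{document}
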